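\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Is}{I_{\mathrm{src}}}
\newcommand{\Ii}{I_{\mathrm{isl}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Distribution of the connectivity thresholds in the $k$-nearest neighbour model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a Poisson process of intensity $1$ in a square of area $n$, and send an arc from each point to its $k$ nearest neighbours. We find the limit law for strong connectivity of this digraph. Its probability is $\exp(-e^{-I(k-a_n)})+o(1)$, uniformly in $k$, where $I$ is the minimum of an explicit entropy functional and $a_n\sim(\log n)/I$.

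For the underlying undirected graph, with critical constant $c_\star$, we prove the corresponding law up to an error of square-root order in the inner exponent. Hence the probability of connectivity takes $(c_\star+o(1))\log(1/\varepsilon)$ steps in $k$ to rise from $\varepsilon$ to $1-\varepsilon$. We also show that for $2\le s=o(\log n)$ the graph becomes $s$-connected $(c_\star+o(1))(s-1)\log((\log n)/s)$ steps after it becomes connected.
\end{abstract}

\section{Introduction}
This paper is about the shape of the connectivity transition in the $k$-nearest neighbour model. We show that an obstruction to connectivity has a memoryless property as $k$ grows, and that this property determines the transition even when the shape of the obstruction is unknown.

\subsection{Definitions}
Let $\cP$ be a Poisson process of intensity $1$ in $S_n=[0,\sqrt n]^2$. The digraph $\vec S_{n,k}$ has an arc from each point of $\cP$ to each of its $k$ nearest neighbours, and $S_{n,k}$ is its underlying undirected graph. We write \emph{whp} for `with probability tending to $1$', $B(x,r)$ for an open disc, and $|\cdot|$ for length, area or cardinality.

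A nonempty finite proper set $K$ of vertices is a \emph{source} if no arc enters it, a \emph{sink} if no arc leaves it, and an \emph{island} if it is both. Write $S$ for the set of remaining vertices, and call $K$ and $S$ the two \emph{parts}. The \emph{constrained} points are those of $S$ for a source, those of $K$ for a sink, and all points for an island. For $w\in K\cup S$, let $d(w)$ be the distance from $w$ to the other part, and put $B_w=B(w,d(w))$. The \emph{slack} of $w$ is $|\cP\cap B_w|-k-1$. So $K$ is of a given type exactly when every constrained point has nonnegative slack.

The continuous analogue is as follows.

\begin{definition}
A \emph{profile} of a given type is a triple $(K,S,\rho)$. Here $K$ is compact, $S$ is closed, the two sets are nonempty and disjoint, and $\rho\ge0$ is a locally integrable function on $\mathbb{R}^2$ vanishing almost everywhere (a.e.) off $K\cup S$. Writing $\mu$ for the measure with density $\rho$, we require $\mu(B_w)\ge1$ for every constrained $w$. The \emph{cost} of the profile is
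\[J(\rho)=\int_{\mathbb{R}^2}(\rho\log\rho-\rho+1).\]
Let $\Is$ and $\Ii$ be the infima of the cost over source and island profiles respectively. A profile attaining the infimum is \emph{optimal}.
\end{definition}

\subsection{Previous work on the $k$-nearest neighbour model}
In the Gilbert model, where points are joined if they are within distance $r$, Penrose~\cite{Pen} showed that for $\pi r^2=\log n+\alpha$ the probability of connectivity tends to $\exp(-e^{-\alpha})$. There the obstructions are isolated vertices, whose expected number can be computed. In the $k$-nearest neighbour model an obstruction is a large deviation involving order $k$ points, and no such formula is available.

Xue and Kumar~\cite{XK} showed that the threshold for $S_{n,k}$ has order $\log n$. Balister, Bollob\'as, Sarkar and Walters~\cite{BBSW05} placed it between $0.3043\log n$ and $0.5139\log n$, and placed the threshold for strong connectivity of $\vec S_{n,k}$ between $0.7209\log n$ and $0.9967\log n$. In~\cite{BBSWcrit} they proved that the undirected threshold is asymptotic to $c_\star\log n$ for some constant $c_\star$. Walters~\cite{Wal} showed that $c_\star\le0.4125$ and that the boundary of the square plays no role.

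Falgas-Ravry and Walters~\cite{FW} proved that the probability of connectivity of $S_{n,k}$ rises from $\varepsilon$ to $1-\varepsilon$ within $O(\log(1/\varepsilon))$ steps in $k$. Confirming a conjecture from~\cite{BBSWhigh}, they also showed that $O(s\log\log n)$ further steps give $s$-connectivity when $s=o(\log n)$. Falgas-Ravry~\cite{FR} then proved that near the threshold the number of small components is approximately Poisson with mean
\[\nu(n,k)=-\log\PP(S_{n,k}\text{ connected}).\]
His theorem leaves open how $\nu(n,k)$ depends on $k$, and this is our starting point.

\subsection{Results of the paper}
Our first result is the analogue of Penrose's law for the directed model.

\begin{theorem}\label{directed}
There are real numbers $a_n=(1+o(1))(\log n)/\Is$ such that
\[\sup_{k\in\mathbb{N}}\left|\PP(\vec S_{n,k}\text{ strongly connected})-\exp\left(-e^{-\Is(k-a_n)}\right)\right|\longrightarrow0.\]
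\end{theorem}

So the least $k$ giving strong connectivity has asymptotically a discretised Gumbel distribution, whose scale is the critical constant itself. For the undirected model we obtain the following.

\begin{theorem}\label{undirected}
We have $c_\star=1/\Ii$. Moreover there are an absolute constant $C$ and integers $k_n=(c_\star+o(1))\log n$ such that, for each fixed $j\in\mathbb{Z}$ and all large $n$,
\[\left|\log\nu(n,k_n+j)+\frac{j}{c_\star}\right|\le C\left(1+\sqrt{|j|}\right).\]
\end{theorem}

In particular, for small $\varepsilon$ and large $n$, the number of $k$ with $\varepsilon\le\PP(S_{n,k}\text{ connected})\le1-\varepsilon$ is $c_\star\log(1/\varepsilon)+O(\sqrt{\log(1/\varepsilon)})$. This includes the `bluntness' converse to~\cite{FW} which is assumed in~\cite[Remark~1]{FR}.

Let $\tau_s(n)$ be the least $k$ for which $S_{n,k}$ is $s$-connected.

\begin{theorem}\label{sconn}
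If $2\le s=s(n)=o(\log n)$, then whp
\[\tau_s(n)-\tau_1(n)=(c_\star+o(1))\,(s-1)\log\frac{\log n}{s}.\]
\end{theorem}

We do not evaluate $\Is$ or $\Ii$, and we do not obtain the exact Gumbel law for the undirected graph. Remark~\ref{gap} explains what is missing for the latter.

\subsection{Structure of the paper}
As in~\cite{BBSWcrit,FW,FR}, the global results are deduced from a local one. Section~2 concerns optimal profiles. In Section~3 we prove the local theorem, a ratio limit theorem for the density of obstructions. Section~4 contains the proofs of Theorems~\ref{directed} and~\ref{undirected}, and Section~5 the proof of Theorem~\ref{sconn}.

The functional $J$ appears in discretised form in~\cite{BBSW05,BBSWcrit}. Comparing probabilities by adding and removing points is the method of~\cite{FW,FR}. The new step is to follow the slacks of all the nearly violated constraints, and to show that adding a point gives an exact symmetry of their limiting distribution.

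\section{Optimal profiles}
We begin with bounds of the kind used by Walters~\cite{Wal} and Ball~\cite{Ball}, which combine a closest pair with an isoperimetric inequality. Let $\beta=\pi/3+\sqrt3/2$, so that $|B(x,t)\setminus B(z,t)|=\beta t^2$ when $|x-z|=t$.

\begin{lemma}\label{crude}
We have $0.97<\Is<1.42$ and $0.97<\Ii<26$. Every sink profile has cost greater than $1.64$. Every source profile with $\diam K\ge\sqrt3\dist(K,S)$ has cost greater than $1.43$.
\end{lemma}
\begin{proof}
Let $z\in K$ and $x\in S$ be at the minimum distance $t$. The \emph{moat} $(K+B(0,t))\setminus K$ carries no mass. By the Brunn--Minkowski inequality its area $H$ is at least $2t\sqrt{\pi|K|}+\pi t^2$. Suppose some subset of $K\cup S$ of area at most $b$ has mass at least $1$. Applying $\rho\log\rho-\rho+1\ge\theta\rho-(e^\theta-1)$ on that subset, with $e^\theta=1+H/b$, gives
\[J\ge\log(1+H/b).\]
One of $x,z$ is constrained, so we may take $b=\beta t^2$. Thus $J\ge\log(1+\pi/\beta)>0.971$. For a sink we may take $b=\min(\beta t^2,|K|)$, which gives $J\ge\log(1+2\sqrt{\pi/\beta}+\pi/\beta)>1.64$.

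Suppose that $\diam K\ge\sqrt3t$, and place a diameter horizontally. The moat contains a half-disc of radius $t$ beyond each end. Consider a vertical line between the ends, at distance $v\le\sqrt3t/2$ from the nearer one. It meets the moat in length at least $2t$ if it meets $K$, and at least $2\sqrt{t^2-v^2}$ otherwise. So
\[H\ge\pi t^2+4\int_0^{\sqrt3t/2}\sqrt{t^2-v^2}\,dv=\left(\frac{5\pi}3+\frac{\sqrt3}2\right)t^2,\]
and $J>\log4.189>1.43$.

For the upper bound on $\Ii$ take $K=\{|x|\le1\}$, $S=\{|x|\ge3\}$ and $\rho=1$ on $K\cup S$. The cost is $8\pi$. For $\Is$ take $K=\{0\}$ and $S=\{|x|\ge t\}$ with $\beta t^2=3/4$. Let $\rho=4/3$ for $t\le|x|\le2t$ and $\rho=1$ for $|x|>2t$. The discs $B_x$ increase along rays from $0$, so this is a source profile. Its cost is $3\pi\log(4/3)/\beta<1.418$.
\end{proof}

Fix constants $\delta_0<1<R$ such that, whenever $J(\rho)\le27$, every disc of radius $\delta_0$ has mass less than $1$ and every disc of radius $R$ has mass at least $2$. For a profile of such cost, $\dist(K,S)\ge\delta_0$, and constraints with $d(w)\ge R$ hold automatically. From now on, unless sinks are mentioned, the type is `source' or `island', and $I$ is the corresponding infimum.

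\begin{lemma}\label{compact}
There is a constant $D_0$ with the following properties.
\begin{enumerate}[(i)]
\item Any profile of cost at most $27$ can be replaced, at no extra cost, by one in which $\diam K\le D_0$, and in which every point outside $K+B(0,2R)$ lies in $S$ and has $\rho=1$.
\item Every optimal profile has $\diam K\le D_0$ and $\rho=1$ a.e.\ outside $K+B(0,2R)$. It satisfies $\int(\rho-1)=0$ and $\int\rho\log\rho=I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K_1$ be a maximal subset of $K$ that is connected by steps of length at most $3R$. Move $K\setminus K_1$ into $S$. Then put all points outside $K_1+B(0,2R)$ into $S$, and set $\rho=1$ there. Neither step raises the cost, and after each step every constraint is either inherited or automatic.

The projection of $K_1$ on a diameter contains at least $(\diam K_1)/6R$ points spaced at least $3R$ apart. Every perpendicular line within $\delta_0/2$ of one of them meets the moat in length at least $\delta_0$. So $27\ge H\ge\delta_0^2(\diam K_1)/6R$, which proves~(i).

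If the profile is optimal, the second step cannot lower the cost, so $\rho=1$ a.e.\ outside $K_1+B(0,2R)$. This forces $K=K_1$, since otherwise there is a half-disc of zero mass above the highest point of $K\setminus K_1$.

Finally, take a disc $\Lambda_0\supset K+B(0,3R)$. Dilate the profile by $\sqrt a$, divide the density by $a$, and reset the density to $1$ outside $\sqrt a\Lambda_0$. For $a$ near $1$ this is again a profile, of cost $\int_{\Lambda_0}(\rho\log(\rho/a)-\rho+a)$. The derivative at $a=1$ must vanish, so $\int(\rho-1)=0$.
\end{proof}

For sources we can say more. Write $d_K(y)=\dist(y,K)$.

\begin{lemma}\label{source}
Let $(K,S,\rho)$ be an optimal source profile, and let
\[A=\{y:\mu(B(y,d_K(y)))\ge1\}.\]
\begin{enumerate}[(i)]
\item We have $\rho\ge1$ a.e.\ on $A$ and $\rho=1$ a.e.\ on $K$. Also $A\cap\conv K=\emptyset$.
\item For every $x\in S$, the circle $\partial B_x$ meets the interior of $A$.
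\item Every optimal source profile with the same $\rho$ has the same $\conv K$.
\item If $K$ is symmetric about a line, then some $x\in S$ on that line has $\mu(B_x)<2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $\mu(B(y,d_K(y)))$ is continuous, so $A$ is closed. It contains $S$, and $(K,A,\rho)$ is an optimal profile. Raising $\rho$ to $\max(\rho,1)$ on $A$ and setting it to $1$ on $K$ preserves the constraints, which gives the first two claims.

Let $t=\dist(K,A)$. By Lemma~\ref{crude}, $\diam K<\sqrt3t$. If $x\in A\cap\conv K$, then two points of $K$ subtend an angle of at least $2\pi/3$ at $x$. They are at least $\sqrt3t$ apart, a contradiction.

(ii) Let $w\in A\cap\overline{B_x}$. We first claim that every $z\in K$ is at distance $h\ge\sqrt3t/2$ from the segment $xw$. Put $l=|x-w|$, so that $|z-x|\ge\max(t,l)$ and $|z-w|\ge t$. We may assume that the foot of the perpendicular from $z$ lies on the segment, at distance $a$ from $w$. If $a\ge l/2$, then $h^2\ge|z-x|^2-l^2/4\ge3t^2/4$. If $a<l/2$, then $h^2\ge l^2-(l-a)^2\ge3a^2$, and so $h^2\ge\frac34|z-w|^2$. The claim follows.

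Let $p$ be the point of $\conv K$ nearest to $x$, let $e$ be the unit vector from $p$ towards $x$, and let $\ell$ be the line through $p$ normal to $e$. Then $p$ lies on a segment $zz'\subset\ell$ with $z,z'\in K$, possibly degenerate. As $z,z'\notin B_x$, this segment contains $\ell\cap\overline{B_x}$. If $xw$ met $\ell$, the claim would give $|z-z'|\ge\sqrt3t$. So it does not, and $(w-z)\cdot e>0$ for all $z\in K$.

Now put $y=x+d(x)e\in\partial B_x$. For all $z\in K$ and $w\in A\cap\overline{B_x}$,
\[|y-z|^2-|y-w|^2=|x-z|^2-|x-w|^2+2d(x)(w-z)\cdot e>0.\]
By compactness, $B(y',d_K(y'))\supset A\cap\overline{B_x}$ for all $y'$ near $y$. These $y'$ lie in $A$.

(iii) Suppose $K_1$ and $K_2$ have different convex hulls, and let $A_1,A_2$ be the corresponding sets $A$. We may assume that some unit vector $e$ has $\max_{K_1}z\cdot e=\max_{K_2}z\cdot e+\gamma$ with $\gamma>0$. Let $a\in K_1$ attain the maximum and put $y_r=a+re$. Then $d_{K_1}(y_r)=r$ and $d_{K_2}(y_r)\ge r+\gamma$. Let $r_0$ be least with $y_{r_0}\in A_1$, and take $r$ slightly below $r_0$. Points $y$ near $y_r$ lie outside $K_1\cup A_1$, so $\rho=0$ there. But $B(y,d_{K_2}(y))\supset B(y_{r_0},r_0)$, so they lie in $A_2$, where $\rho\ge1$. This is a contradiction.

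(iv) The line meets $\conv K$, where $\mu(B(y,d_K(y)))<1$. This mass tends to infinity along the line, so it equals $3/2$ at some point $x$. Then $x$ is interior to $A$, and $x\in S$ by~(i).
\end{proof}

\section{Proof of the local theorem}
Fix a constant $D\ge D_0+1$, and consider the $k$-nearest neighbour digraph of a Poisson process of intensity $1$ in the whole plane. The \emph{anchor} of a finite set is its lowest point. Let $\lambda_k$ be the expected number, per unit area, of anchors of sets of the given type (source or island) with diameter at most $D\sqrt k$, counted with multiplicity.

\begin{theorem}\label{local}
\begin{enumerate}[(i)]
\item Optimal profiles exist, and $\lambda_k=e^{-(I+o(1))k}$.
\item There is a constant $C$ such that, for every $j\ge1$,
\[\limsup_{k\to\infty}\left|\log(\lambda_{k+j}/\lambda_k)+jI\right|\le C\sqrt j.\]
\item For sources, $\lambda_{k+1}/\lambda_k\to e^{-I}$.
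\end{enumerate}
\end{theorem}

Throughout this section we shrink lengths by $\sqrt k$, so that $\cP$ has intensity $k$. Let $\mu_k$ be $1/k$ times the counting measure of $\cP$.

\subsection{Convergence to an optimal profile}
Fix $L\ge D+2$. Let $\cG$ be the event that
\begin{enumerate}[(a)]
\item every disc of radius $\delta$ meeting $B(0,L)$ contains at most $k$ points, and
\item every disc $B(w,R_1+|w|/2)$, $w\in\mathbb{R}^2$, contains more than $2k$ points.
\end{enumerate}
By Poisson tail bounds on a fixed tiling, $\PP(\cG^c)$ decays at any prescribed exponential rate in $k$ once $\delta$ is small and $R_1$ is large. The number of subsets of $\cP\cap B(0,L)$ has second moment $e^{3\pi L^2k}$. By Cauchy--Schwarz we may therefore choose the constants so that its expectation on $\cG^c$ is $O(e^{-2000k})$. This is negligible in all that follows.

On $\cG$, any source, sink or island $K\subset B(0,L)$ has $\dist(K,S)\ge\delta$. So it is determined by the cells of a fixed fine grid that it meets, and the number of such $K$ is bounded. By (b), every $w$ of slack less than $k$ has $B_w$ inside a fixed closed disc $\Lambda$. We take $\Lambda\supset B(0,L+3R)$.

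We use Hausdorff convergence for $K$, Kuratowski convergence for $S$, and vague convergence for $\mu_k$.

\begin{lemma}\label{limit}
For a sequence of $k$, let $(\cP,K)$ be random, with $\cG$ holding and $K\subset B(0,L)$ a source, sink or island. Suppose the law of $\cP$ has density at most $e^{(a+o(1))k}$ with respect to the Poisson law. Then the laws of $(K,S,\mu_k)$ are tight, and every limit is almost surely a profile of the same type with cost at most $a$. The same holds in a half-plane.
\end{lemma}
\begin{proof}
For continuous $\varphi$ of compact support, the exponential Markov inequality shows that $\int\varphi\,d\mu_k-\int(e^\varphi-1)$ exceeds $a+\varepsilon$ with probability at most $e^{-(\varepsilon-o(1))k}$. This gives tightness. The supremum of $\int\varphi\,d\mu-\int(e^\varphi-1)$ over a countable dense family of $\varphi$ is $J(\rho)$ if $\mu$ has a density $\rho$, and is infinite otherwise. So the limit has a density, with $J\le a$.

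The limiting parts are at least $\delta$ apart and carry $\mu$. Each constrained $w$ is a limit of constrained points $w_k$, with $d(w_k)\to d(w)$. Hence $\mu(B_w)\ge1$.
\end{proof}

Call $(\cP,K)$ \emph{admissible} if $K$ is of the given type, has diameter at most $D$, and has its anchor in $[0,1]^2$. Define a probability measure $Q_k$ on admissible pairs by
\[\int F\,dQ_k=\frac1{k\lambda_k}\,\EE\sum_{K\text{ admissible}}F(\cP,K).\]

\begin{proof}[Proof of Theorem~\ref{local}(i)]
Take a profile as in Lemma~\ref{compact}(i), with cost close to $I$, and multiply $\rho$ by $1+\varepsilon$ on $K+B(0,2R)$. For a source, also add to $K$ a very small closed disc around one of its points, with density $1$. All constrained discs now have mass at least $1+\varepsilon/2$, and for small $\varepsilon$ the cost $J$ is still close to $I$.

Consider a Poisson process of intensity $k\rho$. With probability $1-o(1)$ its points in $K$ form a set of the required type. This follows from the uniform law of large numbers for discs in a bounded region, and from Poisson tail bounds for distant points. The logarithm of the likelihood ratio against intensity $k$ is $(J+o(1))k$ in probability. Hence $\lambda_k\ge e^{-(I+o(1))k}$.

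On $\cG$, the law of $\cP$ under $Q_k$ has density $O(1/(k\lambda_k))$. Lemma~\ref{limit} now shows that $\lambda_k\le e^{-(I+o(1))k}$, and that every limit under $Q_k$ is almost surely an optimal profile.
\end{proof}

\subsection{Adding a point}
Let $\mathcal{D}$ be the compact space of discs contained in $\Lambda$, parametrised by centre and radius. For an admissible pair and $j\ge0$, let $\Xi_j\subset\mathcal{D}$ consist of the discs $B_w$ with $w$ constrained and of slack at most $j$. We give the closed subsets of $\mathcal{D}$ the Hausdorff topology, in which $\emptyset$ is isolated.

It suffices to prove (ii) and (iii) along a subsequence on which $(K,S,\mu_k,(\Xi_j)_{j\ge0})$ converges in law under $Q_k$. We keep the same letters for the limit, and encode the nested sets $\Xi_j$ by the \emph{slack function}
\[u(B)=\min\{j:B\in\Xi_j\}\in\{0,1,\dots,\infty\}.\]
It is infinite outside the compact set $\cT=\{B_w:w\text{ constrained},\ \mu(B_w)=1\}$.

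An admissible set has the same type for the parameter $k+j$ exactly when all constrained slacks are at least $j$. The difference between the diameter bounds for $k$ and $k+j$ is immaterial, because limits under $Q_{k+j}$ have diameter at most $D_0<D$. Therefore
\begin{equation}\label{ratio}
\lambda_{k+j}/\lambda_k\longrightarrow\PP(u\ge j\text{ everywhere}).
\end{equation}

We shall twice use the following fact.

\begin{lemma}\label{union}
Let $U$ be a union of discs of radius at least $\delta_0$, lying in a fixed bounded set. Then $|(U+B(0,\eta))\setminus U|=O(\eta)$ as $\eta\to0$, uniformly in $U$.
\end{lemma}
\begin{proof}
Grouping the discs by their centres, write $U$ as a union of boundedly many sets $V$, each star-shaped with respect to every point of some disc $B(o,\delta_0/2)$. Then $V+B(0,\eta)$ lies in the dilate of $V$ about $o$ by the factor $1+2\eta/\delta_0$.
\end{proof}

Let $Y$ be the set of constrained $y\in\Lambda$ with $\rho(y)>0$. By Lemmas~\ref{compact} and~\ref{source}(i),
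\begin{equation}\label{Y}
\int_Y\rho\log\rho=I,\qquad\mu(Y)\le|\Lambda|,\qquad\mu(B\cap Y)=1\ \text{ for }B\in\cT.
\end{equation}
Define functions on $\mathcal{D}$ by $\chi_y(B)=\mathbf{1}[y\in B]$ and $\bar\chi_y(B)=\mathbf{1}[y\in\overline B]$.

\begin{lemma}\label{insert}
Condition on the limiting profile. For almost every profile and a.e.\ $y\in Y$, the function $u$ can be coupled with a random slack function $u'$ so that
\[u+\chi_y\le u'\le u+\bar\chi_y\qquad\text{and}\qquad\PP(u'\in E)\le\rho(y)\PP(u\in E)\]
for every measurable $E$. Equality holds in the last inequality if $E\subset\{v:v\ge\bar\chi_y\}$.
\end{lemma}
\begin{proof}
Given $\omega=(\cP,K)$, form $\omega+y$ by adding $y$ to the part containing its nearest neighbour. Call $(\omega,y)$ \emph{legal} if $\omega$ and $\omega+y$ are admissible and $y$ is constrained in $\omega+y$. In an admissible pair, a constrained point always lies in the same part as its nearest neighbour. So the Mecke formula~\cite[Theorem~4.1]{LP} gives
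\begin{equation}\label{mecke}
\int\!\!\int_\Lambda\mathbf{1}[(\omega,y)\text{ legal}]\,F(\omega,y)\,dy\,dQ_k(\omega)=\int\frac1k\sum_yF(\omega'-y,y)\,dQ_k(\omega'),
\end{equation}
where the sum is over the constrained points $y\in\Lambda$ of $\omega'$ for which $\omega'-y$ is admissible. We examine each side along sequences whose data converge to an optimal profile and a slack function, with $y_k\to y$.

\emph{Adding $y_k$.} Suppose that $y\in Y$ is a density point of $Y$ and is not on the lowest horizontal line meeting $K$. Suppose also that $y\notin\overline{B_w}$ for every constrained $w\in\Lambda$ of the other part. The open discs $B_w$ miss the part containing $y$, so by Lemma~\ref{union} these conditions hold for a.e.\ $y\in Y$.

For large $k$, adding $y_k$ preserves the anchor and the diameter bound. By compactness it does not affect the constrained points of the other part in $\Lambda$, and by (b) the points outside $\Lambda$ still have slack at least $k$. A point $w$ of the same part as $y_k$ gains one unit of slack if $y_k\in B_w$, and is otherwise unaffected.

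It remains to consider the slack of $y_k$ itself. Suppose it is at most an integer $j$ along a subsequence. Let $z$ be the point of the other part nearest to $y_k$, and let $\Gamma$ be the convex hull of $y_k$ and $B(z,\delta/2)$. Let $p$ be a point of the same part as $y_k$ that lies outside $B_{y_k}$. Then $y_k$ and all points of $B(z,\delta/2)$ are at least as close to $z$ as to $p$. Hence so is every point of $\Gamma$. It follows that each old point $w\in\Gamma$ of that part has $\cP\cap B_w\subset\cP\cap B_{y_k}$, and so had slack at most $j-1$.

Since $y$ is a density point of $Y$, there are such points $w$ tending to $y$. Thus $j\ge1$ and $u(B_y)\le j-1$. We conclude that the addition is legal for large $k$, and that every limit $u'$ of the new slack functions satisfies $u+\chi_y\le u'\le u+\bar\chi_y$.

\emph{Removing $y_k$.} Suppose that the limit $u'$ satisfies $u'\ge\bar\chi_y$, and that $y$ is not on the lowest horizontal line meeting $K$. For large $k$, no constrained disc of slack $0$ contains $y_k$. So removing $y_k$ leaves an admissible pair.

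Now pass to a further subsequence along which the measure in~\eqref{mecke} gives a limiting measure on $(\text{profile},u,u',y)$, and apply these two observations through Skorokhod's representation. By the right side of~\eqref{mecke}, the marginal of $(\text{profile},u',y)$ is at most $d\PP\,\rho(y)\mathbf{1}_Y(y)\,dy$, with equality where $u'\ge\bar\chi_y$. In particular the measure is carried by $\{y\in Y\}$. By the left side, the marginal of $(\text{profile},u,y)$ is then $d\PP\,\mathbf{1}_Y(y)\,dy$. Disintegrating with respect to the profile and $y$ gives the coupling.
\end{proof}

Until the end of Section~3.3, probabilities are conditional on a profile for which Lemma~\ref{insert} holds, and we discard the exceptional null set from $Y$. For a Borel function $g:\mathcal{D}\to\mathbb{Z}$, put $Z(g)=\PP(u\ge g)$. The lemma gives
\begin{equation}\label{two}
Z(g-\chi_y)\le\rho(y)Z(g\vee\chi_y),\qquad Z(g-\bar\chi_y)\ge\rho(y)Z(g\vee\bar\chi_y).
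\end{equation}
For a finite multiset $\xi\subset Y$, write $\chi_\xi=\sum_{y\in\xi}\chi_y$, and define $\bar\chi_\xi$ likewise. Iterating~\eqref{two} gives
\begin{equation}\label{prod}
Z(\bar\chi_\xi)\le\prod_{y\in\xi}\rho(y)^{-1}\le Z(\chi_\xi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{local}(ii)]
Let $\xi$ be a Poisson process of intensity $m\rho$ on $Y$. Open and closed discs form a Vapnik--Chervonenkis class. So the expected supremum over discs of $|\xi(B)-m\mu(B\cap Y)|$ is $O(\sqrt{m\mu(Y)})$, with an absolute constant~\cite[Theorems~2.6.4 and~2.14.1]{VW}. By~\eqref{Y} there is thus a constant $C'$ with the following property. With probability at least $3/4$ we have $\chi_\xi\ge j$ on $\cT$ if $m=j+C'\sqrt j$, and $\bar\chi_\xi\le j$ on $\cT$ if $m=\max(0,j-C'\sqrt j)$.

The sum $\sum_{y\in\xi}\log\rho(y)$ has mean $mI$. By the weak law of large numbers and~\eqref{prod}, $Z(j)\ge e^{-jI-o(j)}$. Since $\rho(y)^{-j}\ge Z(j\bar\chi_y)\ge Z(j)$, it follows that
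\begin{equation}\label{bounded}
\rho\le e^I\quad\text{on }Y.
\end{equation}
So the variance $m\int_Y\rho\log^2\rho$ of the sum is $O(m)$, uniformly in the profile. Chebyshev's inequality and~\eqref{prod} now give
\begin{equation}\label{sqrt}
|\log Z(j)+jI|\le C\sqrt j,
\end{equation}
where $C$ depends on neither the profile nor the subsequence. Average over the profile and use~\eqref{ratio}.
\end{proof}

\subsection{The exact ratio for sources}
We now take the type to be `source', and show that $Z(j)=e^{-jI}$. The idea is that moving a point across one circle changes the slack of that constraint alone.

Let $O$ be the interior of $A\cap\Lambda$. Almost all of $O$ lies in $Y$. Discs of $\cT$ have radius less than $R$, so their closures lie in the interior of $\Lambda$. By Lemma~\ref{source}(ii) and the compactness of $\cT$, the length of $\partial B\cap O$ is bounded away from $0$ over $B\in\cT$.

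\begin{lemma}\label{finite}
$\EE|\Xi_j|<\infty$ for every $j$.
\end{lemma}
\begin{proof}
Let $U$ be the union of the discs of $\Xi_j$, and put $i=j+1$. Let $y\in Y$ and $y'=y+\eta e$, where $e$ is a unit vector. Iterating the second inequality of~\eqref{two} gives $Z(g-i\bar\chi_y)\ge\rho(y)^iZ(g\vee i\bar\chi_y)$. With~\eqref{prod} and~\eqref{bounded}, this yields
\begin{align*}
\PP(\exists B\in\Xi_j:\ y'\in B,\ y\notin\overline B)&=1-Z(i\chi_{y'}-i\bar\chi_y)\\
&\le\rho(y)^i\left(Z(i\chi_y)-Z(i\chi_{y'}\vee i\bar\chi_y)\right)\\
&\le e^{iI}\,\PP\big(y\in(U+B(0,2\eta))\setminus U\big).
\end{align*}
Integrate over $y\in O$ and divide by $\eta$. The right side stays bounded as $\eta\to0$, by Lemma~\ref{union}. The left side is $1/\eta$ times the expected area of a union of thin crescents in $O$, one for each $B\in\Xi_j$. Crescents of two distinct discs overlap in area $o(\eta)$. Sum over the four axis directions $e$ and apply Fatou's lemma. We find that $\sum_{B\in\Xi_j}|\partial B\cap O|$ has finite expectation.
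\end{proof}

Consequently, for a.e.\ $y$, almost surely no disc of finite slack has $y$ on its boundary. Discard the other $y$ from $Y$. Lemma~\ref{insert} then becomes an exact memoryless property:
\begin{equation}\label{memory}
\EE\left[F(u-\chi_y);\,u\ge\chi_y\right]=\rho(y)^{-1}\,\EE F(u)\qquad(y\in Y).
\end{equation}
Let $u^B$ be $u$ with its value at $B$ changed to $\infty$. Define finite measures $M_j$ by
\[\int F\,dM_j=\EE\sum_{B:\,u(B)=j}F(B,u^B).\]

\begin{lemma}\label{shift}
There is a measurable function $\kappa:\cT\to(0,1]$, equal to $1$ outside a countable set, such that $dM_{j+1}(B,v)=\kappa(B)\,dM_j(B,v)$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Let $y,y'\in Y$ and $f=\chi_y-\chi_{y'}$. Let $F(B,v)$ be bounded, and zero unless $y\in B$ and $y'\notin B$. Apply~\eqref{memory}, once at $y$ and once at $y'$, to
\[\EE\Big[\sum_{B:\,u(B)=j+1}F(B,u^B-\chi_y);\ u\ge\chi_y\vee\chi_{y'}\Big].\]
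The result is
\begin{equation}\label{cross}
\int\frac{F(B,v)\,\mathbf{1}[v+f\ge0]}{\rho(y)}\,dM_j=\int\frac{F(B,v-f)\,\mathbf{1}[v-f\ge0]}{\rho(y')}\,dM_{j+1}.
\end{equation}
By summation, \eqref{cross} holds for every bounded $F$ if $y\in B$ and $y'\notin B$ are measurable functions of $B$ with values in a countable dense subset of $Y\cap O$.

Fix an angle $\theta$, and let $p$ be the point of $\partial B$ at that angle. Restrict to the discs for which $p\in O$, and let $y$ and $y'$ tend to $p$. Take $F$ to depend on $v$ only through $\min(v,m)$, for some fixed $m$.

For a.e.\ $\theta$, the point $p$ lies on none of the countably many other circles of finite slack. Then $f$ eventually vanishes on the finite set $\{v\le m\}$, so both numerators in~\eqref{cross} tend to $F(B,v)$. Also $1/\rho(y)$ is the probability that no disc of $\Xi_0$ contains $y$. So, writing $E_p$ for the event that no disc of $\Xi_0$ contains $p$, we have for a.e.\ $\theta$
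\[1/\rho(y)\to\PP(E_p,\ B\notin\Xi_0),\qquad1/\rho(y')\to\PP(E_p).\]
Both limits are at least $e^{-I}$. Let $a(B)$ and $a'(B)$ be their integrals over the angles for which $p\in O$. Dominated convergence gives $a\,dM_j=a'\,dM_{j+1}$. Put $\kappa=a/a'$. This equals $1$ unless $\PP(B\in\Xi_0)>0$, which happens for only countably many $B$ by Lemma~\ref{finite}.
\end{proof}

What follows is the usual reverse martingale argument for mixed Poisson processes.

\begin{proof}[Proof of Theorem~\ref{local}(iii)]
Let
\[V_m=\{B:\kappa(B)=1,\ u(B)<m\},\qquad V'=\{B:\kappa(B)<1,\ u(B)<\infty\}.\]
Let $\mathcal{F}_m$ be generated by these two sets and the values of $u$ outside them. These $\sigma$-fields decrease with $m$.

By Lemma~\ref{shift}, raising the slack of one disc $B$ by one, with all else fixed, multiplies the conditional probability by $\kappa(B)$. Apply this to the discs of $V_m$ and to any finite number of the discs with $\kappa<1$. We find that, given $\mathcal{F}_m$, the values of $u$ on $V_m\cup V'$ are independent. They are uniform on $\{0,\dots,m-1\}$ for $B\in V_m$, and geometric with ratio $\kappa(B)$ for $B\in V'$. Thus, for $j<m$,
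\[\PP(u\ge j\mid\mathcal{F}_m)=(1-j/m)^{|V_m|}\prod_{B\in V'}\kappa(B)^j.\]
It also follows that $|V_m|/m$ is a reverse martingale. Hence
\[W=\lim_{m\to\infty}\frac{|V_m|}m-\sum_{B\in V'}\log\kappa(B)\]
exists in $[0,\infty]$ almost surely, and $\PP(u\ge j\mid W)=e^{-jW}$ for $j\ge1$.

Adding a bounded function to $u$ does not change $W$. So iterating~\eqref{memory} gives
\[\PP(u\ge\chi_\xi,\ W>w)=\PP(W>w)\prod_{y\in\xi}\rho(y)^{-1}.\]
As in the proof of (ii), choose $\xi$ with $\chi_\xi\ge j$ on $\cT$ and $\prod\rho(y)\le e^{jI+C\sqrt j}$. The left side is at most $e^{-jw}$, so $\PP(W>w)\le e^{j(I-w)+C\sqrt j}$. Letting $j\to\infty$ shows that $W\le I$ almost surely.

On the other hand, $\EE e^{-jW}\le e^{-jI+C\sqrt j}$ by~\eqref{sqrt}, so $W\ge I$ almost surely. Therefore $Z(1)=e^{-I}$ for almost every profile, and~\eqref{ratio} completes the proof.
\end{proof}

\begin{remark}\label{gap}
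The only property of sources used in this subsection is that every circle of $\cT$ passes through an open set on which $\rho>0$. This can fail for islands, where a disc may contain all of $K$, or a union of separate pieces of $K$. Suppose, for example, that $K$ had three pieces and the constraints asked for $k+1$ points in each pair of them. Then the parity of $k$ could affect $\lambda_{k+1}/\lambda_k$. We do not expect such profiles to be optimal, but we have not excluded them.
\end{remark}

\subsection{Other obstructions to strong connectivity}
\begin{lemma}\label{others}
Fix $L$. There is $\varepsilon>0$ such that the following hold for large $k$.
\begin{enumerate}[(i)]
\item $B(0,L)$ contains a sink with probability at most $e^{-1.6k}$.
\item For the process in the upper half-plane, $B(0,L)$ contains a source or a sink with probability at most $e^{-(\Is/2+\varepsilon)k}$.
\item The expected number of pairs of distinct sources in $B(0,L)$ is $o(\lambda_k)$, where $\lambda_k$ refers to sources.
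\end{enumerate}
\end{lemma}
\begin{proof}
In each case suppose not. Along a subsequence, condition on $\cG$ and the event in question, and apply Lemma~\ref{limit}. For (i), the limit contradicts Lemma~\ref{crude}.

For (ii), we obtain a half-plane profile of cost at most $\Is/2$. Add its mirror image. This does not change $d(w)$ for the original points, so the result is a profile in the plane of cost at most $\Is$. By Lemma~\ref{crude} it is not a sink profile, so it is an optimal source profile. But every $x\in S$ on the axis has $\mu(B_x)\ge2$, contrary to Lemma~\ref{source}(iv).

For (iii), recall that the number of sources is bounded on $\cG$. We obtain two optimal source profiles with the same $\rho$. One source contains a point that the other does not, so we may assume $K_1\cap S_2\ne\emptyset$ in the limit. This contradicts parts (i) and (iii) of Lemma~\ref{source}.
\end{proof}

\section{Proof of the global theorems}
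We return to intensity $1$ in $S_n$, and assume that $0.01\log n\le k\le2\log n$. We use two published results.
\begin{itemize}
\item If $k\le0.3043\log n$, then whp $S_{n,k}$ is disconnected~\cite{BBSW05}.
\item There is $\varepsilon_0>0$ such that, if $k>0.272\log n$, then with probability $1-O(n^{-\varepsilon_0})$ every vertex within distance $\log n$ of $\partial S_n$ lies in the giant component of $S_{n,k}$~\cite[Theorem~1]{Wal}.
\end{itemize}

\subsection{Local approximation}
Tile $S_n$ by squares of side $l\sim\delta_1\sqrt{\log n}$. A tile is \emph{sparse} if it has fewer than $l^2/2$ points, which happens with probability at most $e^{-l^2/8}$. Let $\cH$ be the event that
\begin{itemize}
\item every disc of radius $3l$ contains at most $0.01\log n$ points;
\item every disc of radius $C_1\sqrt{\log n}$ centred in $S_n$ contains more than $2\log n+1$ points;
\item no disc of radius $\log n$ meets more than $m_0$ sparse tiles.
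\end{itemize}
Take $\delta_1$ small, and then $C_1$ and $m_0$ large. A union bound gives $\PP(\cH^c)=O(n^{-10})$. On $\cH$, arcs have length at most $C_1\sqrt{\log n}$, and points less than $3l$ apart are joined in both directions.

\begin{lemma}\label{small}
There is a constant $C_2$ such that the following holds on $\cH$. Delete fewer than $l^2/2$ vertices from $\vec S_{n,k}$, and suppose the rest are divided into two nonempty classes with no arc from the first to the second. Then one class has a nonempty subset $K$ with no arcs to or from the rest of that class, such that both $\diam K$ and the distance from $K$ to the nearest sparse tile are at most $C_2\sqrt{\log n}$.
\end{lemma}
\begin{proof}
Start with the sparse tiles, and repeatedly replace two rectangles within distance $C_1\sqrt{\log n}+3l$ of each other by their bounding rectangle. On $\cH$ no rectangle absorbs more than $m_0$ sparse tiles, so the final rectangles have diameter $O(\sqrt{\log n})$. The tiles outside them form a connected set, and each keeps a vertex. So the remaining vertices in those tiles are strongly connected, and lie in one class. Let $K$ be a nonempty intersection of the other class with one rectangle.
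\end{proof}

Fix $D=\max(D_0+1,10C_2)$, and call a set \emph{small} if its diameter is at most $D\sqrt k$. Let $r=C_3\sqrt{\log n}$. A small set $K$ is a \emph{local} source, sink or island if $\dist(K,S)\ge\delta_2\sqrt k$ and every constrained $w$ within distance $r$ of the anchor has at least $k+1$ points in $B(w,\min(d(w),r))$.

This property depends only on the points within distance $2r$ of the anchor. The number of local sets anchored in a square of side $\sqrt k$ is bounded by a constant. Take $\delta_2$ small and $C_3$ large. Then the local sets are exactly the small sets of the same type, both in $S_n$ on $\cH$, and for anchors near the origin in the plane or half-plane on $\cG$. So the estimates of Section~3 apply to local sets. Call a local set \emph{central} if its anchor is more than $2r$ from $\partial S_n$.

\begin{lemma}\label{blocks}
Suppose that $n\lambda_k=O(1)$, and let $p$ be the probability that there is no central local set of the given type. For sources, $p=e^{-n\lambda_k}+o(1)$. For islands, there is a constant $c>0$ such that $e^{-n\lambda_k}-o(1)\le p\le e^{-cn\lambda_k}+o(1)$.
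\end{lemma}
\begin{proof}
Pack $S_n$ with squares of side $\log n$, more than $4r$ from each other and from the boundary, so that they cover all but $o(n)$ of the area. Whp no central local set is anchored outside these squares. The numbers of local sets anchored in the squares are independent copies of a variable $X$, with $\EE X\sim\lambda_k\log^2n=o(1)$.

Pairs of sets with anchors more than $5r$ apart contribute $O((\EE X)^2)$ to $\EE X(X-1)$. Closer pairs contribute $O(\EE X)$, and for sources they contribute $o(\EE X)$ by Lemma~\ref{others}(iii). Now use $(\EE X)^2/\EE X^2\le\PP(X>0)\le\EE X$.
\end{proof}

\subsection{Putting it together}
For either type, let $k_n$ be the least $k\ge0.01\log n$ with $n\lambda_k\le1$. By Theorem~\ref{local}(i) and Lemma~\ref{crude}, $k_n\sim(\log n)/I$, and this is inside our range for $k$. By Theorem~\ref{local}(ii), $n\lambda_{k_n}$ is bounded away from $0$.

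\begin{proof}[Proof of Theorem~\ref{directed}]
Let $I=\Is$ and $k=k_n+j$, with $j$ fixed. By Lemma~\ref{small}, on $\cH$ the digraph fails to be strongly connected exactly when it has a small source or sink. In that case it has one near a sparse tile.

Whp no sparse tile lies within $\log n$ of a corner. By Lemma~\ref{others}(ii), the probability of a local source or sink that is neither central nor near a corner is $O(\sqrt n\,e^{-(I/2+\varepsilon)k})+o(1)=o(1)$. By Lemma~\ref{others}(i), the probability of a central local sink is $O(ne^{-1.6k})+o(1)=o(1)$, since $I<1.42$. Lemma~\ref{blocks} therefore gives
\[\PP(\vec S_{n,k}\text{ strongly connected})=e^{-n\lambda_k}+o(1).\]

Put $a_n=k_n+I^{-1}\log(n\lambda_{k_n})$. By Theorem~\ref{local}(iii), $n\lambda_k=(1+o(1))e^{-I(k-a_n)}$. This proves the claim for each fixed $j$. Both expressions in the theorem are monotone in $k$, so the convergence is uniform.
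\end{proof}

\begin{proof}[Proof of Theorem~\ref{undirected}]
Let $I=\Ii$. Suppose that $k>0.272\log n$. By Lemma~\ref{small} and Walters's theorem, whp $S_{n,k}$ is connected if and only if there is no central local island.

If $1/I<0.3$, then $n\lambda_k\to0$ for $k=\lfloor0.3\log n\rfloor$, so $S_{n,k}$ is connected whp. This contradicts~\cite{BBSW05}. Hence $1/I\ge0.3$, and the previous paragraph applies to $k=k_n+j$ for each fixed $j$.

Lemma~\ref{blocks} gives $\log\nu(n,k)=\log(n\lambda_k)+O(1)$ for large $n$, with a constant independent of $j$. By Theorem~\ref{local}(ii) this is $-jI+O(1+\sqrt{|j|})$. It follows that $\tau_1(n)-k_n$ is bounded in probability, and so $c_\star=1/I$.
\end{proof}

\section{The threshold for $s$-connectivity}
The upper bound below follows the deletion argument of~\cite{FW}. The lower bound comes from filling an empty square.

\begin{proof}[Proof of Theorem~\ref{sconn}]
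Put $\sigma=(s-1)\log((\log n)/s)$. Then $\sigma\to\infty$, $s=o(\sigma)$ and $\sigma=o(\log n)$. Applying Theorem~\ref{local}(ii) for islands repeatedly, with an arbitrarily large fixed step, gives
\begin{equation}\label{chain}
n\lambda_{k_n+j}=e^{-(1+o(1))j/c_\star}\qquad\text{whenever }j=j(n)\to\infty.
\end{equation}
Since $\tau_1(n)-k_n$ is bounded in probability, it suffices to show, for each fixed $\varepsilon\in(0,1)$, that whp $\tau_s(n)-k_n$ lies between $(1-\varepsilon)c_\star\sigma$ and $(1+\varepsilon)c_\star\sigma$.

\emph{Upper bound.} Let $k=k_n+\lfloor(1+\varepsilon)c_\star\sigma\rfloor$, and cover $S_n$ by a grid of squares $Q$ of side $\sqrt k$. Let $p_Q$ be the probability that a local island for the parameter $k-s$ is anchored in $Q$.

The squares more than $2r$ from the boundary have $\sum p_Q=O(n\lambda_{k-s})$. The other squares split into boundedly many families, within each of which these events are independent. By Walters's theorem, the union of the events in a family has probability $O(n^{-\varepsilon_0})$, where we may assume $\varepsilon_0<1$. So these squares have $\sum p_Q=O(n^{-\varepsilon_0})$.

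Suppose that $\cH$ holds and that deleting at most $s-1$ vertices disconnects $S_{n,k}$. Take $K$ from Lemma~\ref{small}, anchored in $Q$ say. Remove from $\cP$ those deleted vertices that lie within $3r$ of $Q$. Each remaining point loses fewer than $s$ of its $k$ nearest neighbours, so $K$ becomes a local island for the parameter $k-s$. By the multivariate Mecke formula~\cite[Theorem~4.4]{LP}, the probability of this is at most
\[\sum_Qp_Q\sum_{i<s}\frac{(O(k))^i}{i!}\le e^{(1+o(1))\sigma}\left(n\lambda_{k-s}+n^{-\varepsilon_0}\right),\]
which is $o(1)$ by~\eqref{chain}.

\emph{Lower bound.} Let $k=k_n+\lfloor(1-\varepsilon)c_\star\sigma\rfloor$, and let $Q$ be a square of side $\sqrt k$ far from the boundary. With probability $\Omega(k\lambda_k)$, a local island is anchored in $Q$. The half-disc of radius $\delta_2\sqrt k$ below its anchor is then empty, and contains a cell of a fixed grid of side $\delta_2\sqrt k/4$. There are boundedly many possible cells. So for one particular cell $T$, the event $E$ that $T$ is empty and a local island is anchored in $Q$ has probability $\Omega(k\lambda_k)$.

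Let $E'$ be the event that $\cP\setminus T$ satisfies $E$ and that $T$ contains exactly $s-1$ points. Then
\[\PP(E')=\PP(E)\,\frac{|T|^{s-1}}{(s-1)!}\ge k\lambda_k\,e^{(1-o(1))\sigma}.\]
Adding points creates no arcs between old points, and on $\cH$ there are no long arcs. So on $E'\cap\cH$, deleting the $s-1$ points of $T$ disconnects $S_{n,k}$. There is room for $\Omega(n/k)$ independent translates of $E'$, and by~\eqref{chain} the expected number that occur is at least $e^{(\varepsilon-o(1))\sigma}\to\infty$. Hence whp $S_{n,k}$ is not $s$-connected.
\end{proof}

\end{document}
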